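\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand\M{\widetilde{M}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\fs{\mathcal F^{s}}
\newcommand\fu{\mathcal F^{u}}
\newcommand\leafs{\mathcal L^{s}}
\newcommand\leafu{\mathcal L^{u}}
\DeclareMathOperator{\Stab}{Stab}

\title[Homotopy versus isotopy: a short proof]{Homotopy versus isotopy of closed orbits of Anosov flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthelm\'e and Fenley proved that freely homotopic periodic orbits of a skewed $\R$-covered Anosov flow with transversely orientable stable foliation are isotopic. We give a short and elementary proof. The isotopy alternates moves inside stable leaves with slides of length one along strong unstable leaves. The same construction extends the theorem to flows that are not $\R$-covered.
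\end{abstract}

\maketitle

\section{Introduction}

Each periodic orbit of an Anosov flow on a closed $3$-manifold $M$ is a homotopically nontrivial knot, and many of these knots can lie in one free homotopy class. Fenley \cite{Fen94} found flows for which every periodic orbit is freely homotopic to infinitely many others. His examples are \emph{$\R$-covered}: in the universal cover, the stable leaves and the unstable leaves are each parametrized by a line. They are also \emph{skewed}, that is, $\R$-covered and not orbit equivalent to a suspension.

Foulon asked whether the orbits in such a class are different as knots. Barthelm\'e and Fenley showed that they are not, and the purpose of this article is to give a simple proof of their theorem.

\begin{thmintro}[Barthelm\'e--Fenley \cite{BF14}]\label{thmA}
For a skewed $\R$-covered Anosov flow on a closed $3$-manifold, with transversely orientable stable foliation, any two freely homotopic periodic orbits are isotopic.
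\end{thmintro}

The homotopy is allowed to reverse the direction of the flow, and the isotopy that we construct is ambient.

The proof in \cite{BF14} makes the stable leaves hyperbolic by Candel's theorem, and uses Thurston's universal circle to build an immersed annulus between two orbits. It then classifies the self-intersections of this annulus and chooses a sweep-out that avoids collisions along them. There is a second route, through $3$-manifold topology. The orbits in question are permuted by a homeomorphism of $M$ homotopic to the identity \cite{Bar95,Bar01,Fen94}. As recorded by Barthelm\'e and Gogolev \cite{BG}, this homeomorphism is isotopic to the identity by a theorem of Calegari \cite[Corollary 5.3.12]{Cal}, which rests on work of Gabai and Kazez \cite{GK}.

We need none of these tools. Let $h^r$ be the flow that moves points at unit speed along the strong unstable leaves. For two neighboring orbits $\alpha_0,\alpha_1$ of a homotopy class, half of the stable leaf of $\alpha_0$ is joined to half of the stable leaf of $\alpha_1$ by strong unstable segments. The Anosov flow stretches these segments, so those of length exactly one start along a simple closed curve $c$. Then
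\[
\alpha_0\ \sim\ c\ \sim\ h^1(c)\ \sim\ \alpha_1 .
\]
The first and last isotopies take place in stable leaves, which are annuli, and the middle one is given by the flow $h^r$. There are no self-intersections to study.

The device of selecting a point on an orbit by asking that a strong segment have length one is not ours. Barthelm\'e, Fenley and Mann \cite[Section 2]{BFM} use it to reconstruct a flow from its orbit space, in a way that generalizes Thurston's description of skewed flows by triples of points \cite{Thu}. Thurston's description suggested the three moves above. Our contribution is to use the unit segments as the tracks of an isotopy.

The hypothesis that the flow is $\R$-covered serves only to pass from one orbit to another through a finite sequence of neighbors. In general, such a sequence is provided by Fenley's chains of lozenges. This gives the following extension, which to our knowledge is new.

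\begin{thmintro}\label{thmB}
For any Anosov flow on a closed $3$-manifold, with transversely orientable stable foliation, any two freely homotopic periodic orbits are isotopic.
\end{thmintro}

Section \ref{sec:background} collects the standard facts that we use. Theorem \ref{thmA} is proved in Section \ref{sec:A}, and Theorem \ref{thmB} in Section \ref{sec:B}.

\section{Background}\label{sec:background}

\subsection{Anosov flows}
Throughout, $M$ is a closed connected Riemannian $3$-manifold and $\phi^t$ is a $C^1$ Anosov flow on $M$, with generator $X$. Thus there are an invariant splitting $TM=\R X\oplus E^{ss}\oplus E^{uu}$ into continuous line bundles and constants $a,b>0$ such that
\[
\lVert D\phi^t|_{E^{ss}}\rVert\le be^{-at}
\quad\text{and}\quad
\lVert D\phi^{-t}|_{E^{uu}}\rVert\le be^{-at}
\qquad (t\geq 0).
\]
The bundles $E^{ss}$ and $E^{uu}$ are tangent to the \emph{strong stable} and \emph{strong unstable} foliations, whose leaves are lines permuted by the flow. The bundles $\R X\oplus E^{ss}$ and $\R X\oplus E^{uu}$ are tangent to the \emph{stable} and \emph{unstable} foliations $\fs$ and $\fu$. All of these foliations have $C^1$ leaves that vary continuously in the $C^1$ topology (see \cite{FH}).

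We always assume that $\fs$ is transversely orientable, and we fix an orientation of $E^{uu}$.

\subsection{Leaves and leaf spaces}
Let $\pi\colon\M\to M$ be the universal cover. Flows on $M$ and their lifts are denoted by the same letter, and $\Stab$ denotes the stabilizer in $\pi_1(M)$. Removing an orbit from a stable or unstable leaf in $\M$ leaves two components, called the \emph{half leaves} of that orbit. The following classical facts hold for every Anosov flow in dimension $3$ (see \cite{Ver,Bar95,Fen94}).

\begin{enumerate}
\item[(F1)] Stable and unstable leaves in $\M$ are properly embedded planes. Each is the product of any strong leaf that it contains with $\R$, the flow acting by translation on the second factor.
\item[(F2)] A stable leaf and an unstable leaf in $\M$ share at most one orbit.
\item[(F3)] If $g\in\pi_1(M)\smallsetminus\{1\}$ preserves a stable or unstable leaf, then it preserves exactly one orbit $\gamma$ in that leaf, and $\pi(\gamma)$ is periodic. Conversely, if $\pi(\gamma)$ is periodic, then $\gamma$ and its stable and unstable leaves have the same stabilizer. This group is infinite cyclic, generated by the element that $\pi(\gamma)$ represents.
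\end{enumerate}
In the situation of (F3), each half leaf of $\gamma$ projects to an open annulus. The whole leaf projects to an open annulus if the generator preserves the two half leaves, and to a M\"obius band otherwise.

The \emph{leaf spaces} $\leafs$ and $\leafu$ are the spaces of stable and unstable leaves in $\M$. The flow is \emph{$\R$-covered} if both are homeomorphic to $\R$. (If one is, then so is the other \cite{Bar95,Fen94}.) In that case $\pi_1(M)$ acts on $\leafs$ by increasing homeomorphisms, because $\fs$ is transversely orientable.

\subsection{The strong unstable flow}
We measure strong unstable arcs with the usual adapted norm
\[
|v|=\int_{-\infty}^0\lVert D\phi^\tau v\rVert\,d\tau ,\qquad v\in E^{uu}.
\]
It is continuous, and $|D\phi^t v|=\int_{-\infty}^t\lVert D\phi^\tau v\rVert\,d\tau$. Hence, for every nondegenerate compact strong unstable arc $\sigma$,
\begin{equation}\label{eq:stretch}
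t\longmapsto \operatorname{length}(\phi^t\sigma)\ \text{ is an increasing homeomorphism } \R\to(0,\infty).
\end{equation}

Let $h^r(x)$ be the point at signed distance $r$ from $x$ along its oriented strong unstable leaf. Then $h^r$ is a continuous flow on $M$, transverse to $\fs$. Its lift to $\M$ commutes with $\pi_1(M)$.

\subsection{Isotopies inside a leaf}

\begin{defin}
Two oriented simple closed curves in $M$ are \emph{isotopic} if there is a continuous path of homeomorphisms of $M$, starting at the identity, whose endpoint maps the first curve to the second and respects their orientations.
\end{defin}

In particular, isotopic curves are joined by a path of embedded circles, which is the definition used in \cite{BF14}.

Let $E\subset\M$ be a stable leaf or half leaf with $\Stab(E)=\langle g\rangle\neq\{1\}$, and suppose that $\pi(E)=E/\langle g\rangle$ is an annulus. A \emph{core} of $\pi(E)$ is an oriented simple closed curve in this annulus representing $g$. Equivalently, it is the projection of a $g$-invariant embedded line in $E$, oriented in the direction in which $g$ translates it.

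\begin{lem}\label{lem:cores}
Any two cores of $\pi(E)$ are isotopic in $M$.
\end{lem}

\begin{proof}
Two homotopic essential simple closed curves in an open annulus differ by a compactly supported isotopy $(f_t)_{0\le t\le1}$ of the annulus, with $f_0$ the identity \cite{Eps}. Let $N\subset\pi(E)$ be a compact annulus whose interior contains the support. By transversality, $(x,r)\mapsto h^r(x)$ embeds $N\times[-\eps,\eps]$ in $M$ for small $\eps>0$. Extend $f_t$ to this box by $h^r(x)\mapsto h^r\bigl(f_{t(1-|r|/\eps)}(x)\bigr)$, and to the rest of $M$ by the identity.
\end{proof}

\section{Sliding between stable leaves: Proof of Theorem \ref{thmA}}\label{sec:A}

We prove Theorem \ref{thmA} in the following form, which keeps track of orientations.

\begin{thm}\label{thm:precise}
Suppose that $\phi^t$ is $\R$-covered and that $\fs$ is transversely orientable. Let $\alpha$ and $\beta$ be periodic orbits, each given either of its two orientations. If $\alpha$ and $\beta$ are freely homotopic, then they are isotopic.
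\end{thm}

The main step does not require the flow to be $\R$-covered.

\begin{prop}\label{prop:slide}
Let $A,C\subset\M$ be disjoint stable half leaves that are met by the same unstable leaves. Suppose that $\Stab(A)=\Stab(C)=\langle g\rangle\ne\{1\}$. Then the cores of $\pi(A)$ are isotopic to the cores of $\pi(C)$.
\end{prop}

\begin{proof}
Let $x\in A$. By (F2), the unstable leaf of $x$ meets $C$ in exactly one orbit. By (F1), that orbit meets the strong unstable leaf of $x$ exactly once. So there is a unique real number $\ell(x)$ with
\[
h^{\ell(x)}(x)\in C .
\]
The function $\ell$ is $g$-invariant by uniqueness, and continuous by uniqueness and the transversality of $h^r$ to $C$. It does not vanish and $A$ is connected. So, reversing the orientation of $E^{uu}$ if necessary, we may assume that $\ell>0$.

Both $A$ and $C$ are unions of orbits. Hence $\phi^t$ maps the strong unstable segment from $x$ to $C$ onto the one from $\phi^t(x)$ to $C$. By \eqref{eq:stretch}, $\ell$ increases strictly from $0$ to $\infty$ along each orbit in $A$. In the product coordinates of (F1), the set
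\[
\wt c=\{x\in A \mid \ell(x)=1\}
\]
is therefore the graph of a continuous function over a strong stable ray. So $\wt c$ is a $g$-invariant embedded line in $A$, and $h^1(\wt c)$ is a $g$-invariant embedded line in $C$.

It follows that $c=\pi(\wt c)$ is a core of $\pi(A)$ and that $h^1(c)$ is a core of $\pi(C)$. These two curves are isotopic by $(h^r)_{0\le r\le 1}$, and Lemma \ref{lem:cores} gives the result for all cores.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Lifting the homotopy, we get lifts $\wt\alpha,\wt\beta$ and an element $g\in\pi_1(M)$ that represents both oriented curves and generates both $\Stab(\wt\alpha)$ and $\Stab(\wt\beta)$. If $\wt\alpha=\wt\beta$ there is nothing to prove. Otherwise, by (F3), their unstable leaves are two distinct fixed points of $g$ in $\leafu\simeq\R$. In particular $g$ is increasing on $\leafu$.

Let $\gamma$ be any $g$-invariant orbit, with stable leaf $F$ and unstable leaf $U$. We first check that $\Stab(F)=\langle g\rangle$. If $k$ generates $\Stab(F)$, then $g$ is a power of $k$, so the stable leaf of $\wt\alpha$ is a periodic point of $k$ in $\leafs$. Periodic points of an increasing homeomorphism of the line are fixed. Hence $k\in\Stab(\wt\alpha)=\langle g\rangle$.

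By (F1) and (F2), the unstable leaves that meet $F$ form an open interval $I(\gamma)\subset\leafu$, which parametrizes the orbits in $F$. This interval is $g$-invariant, so its finite endpoints are fixed by $g$. By (F3), the only fixed point inside it is $U$. The two stable half leaves of $\gamma$ correspond to the two components of $I(\gamma)\smallsetminus\{U\}$, so $g$ preserves each of them. Thus $\pi(F)$ is an annulus, and the orbit $\pi(\gamma)$, oriented by $g$, is one of its cores.

By (F3), every fixed point of $g$ in $\leafu$ arises in this way, so the closed set of fixed points is discrete. Order $\leafu$ so that the leaf of $\wt\alpha$ comes before that of $\wt\beta$, and list the fixed points from the first of these to the second:
\[
U_0<U_1<\dots<U_n .
\]
Let $\gamma_i$ be the $g$-invariant orbit in $U_i$, so that $\gamma_0=\wt\alpha$ and $\gamma_n=\wt\beta$. Let $F_i$ be its stable leaf.

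Fix $i<n$. By the description of the intervals $I(\gamma)$, the upper endpoint of $I(\gamma_i)$ is $U_{i+1}$ and the lower endpoint of $I(\gamma_{i+1})$ is $U_i$. So there are stable half leaves $A$ of $\gamma_i$ and $C$ of $\gamma_{i+1}$, each met by exactly the unstable leaves in $(U_i,U_{i+1})$. Both have stabilizer $\langle g\rangle$, and they are disjoint because $F_i\neq F_{i+1}$, by (F3). By Proposition \ref{prop:slide}, a core of $\pi(A)$ is isotopic to a core of $\pi(C)$. These curves are also cores of $\pi(F_i)$ and $\pi(F_{i+1})$, so Lemma \ref{lem:cores} shows that $\pi(\gamma_i)$ is isotopic to $\pi(\gamma_{i+1})$. Concatenating these $n$ isotopies takes $\alpha$ to $\beta$.
\end{proof}

\begin{rem}
In \cite[Section 4]{BF14} the theorem is also stated for the \emph{double free homotopy class} of $\alpha$. This is the family $\{\pi(\eta^i(\wt\alpha))\}_{i\in\Z}$, where $\eta$ is a certain $\pi_1(M)$-equivariant bijection of the set of orbits in $\M$. By equivariance, all the $\eta^i(\wt\alpha)$ have the same stabilizer. Their projections, suitably oriented, are therefore freely homotopic, and Theorem \ref{thm:precise} shows that they are all isotopic.
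\end{rem}

\begin{rem}
The annulus swept out by the curves $h^r(c)$ may well cross itself. This does no harm: two points of $c$ on the same strong unstable leaf travel in the same direction at the same speed, so they never meet. It is here that the transverse orientation of $\fs$ matters.
\end{rem}

\begin{rem}
For the geodesic flow on $\Gamma\backslash\mathrm{PSL}_2(\R)$, right multiplication by a quarter turn of $\R^2$ takes each closed geodesic to its reverse. Our three moves amount to the classical factorization of this rotation into shears:
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
=
\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
\end{rem}

\section{Chains of lozenges: Proof of Theorem \ref{thmB}}\label{sec:B}

We now drop the assumption that the flow is $\R$-covered. Two distinct orbits $\gamma,\gamma'$ in $\M$ are the \emph{corners of a lozenge} if there are stable and unstable half leaves $A,B$ of $\gamma$, and stable and unstable half leaves $C,D$ of $\gamma'$, such that:
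\begin{itemize}
\item $A$ and $C$ are met by the same unstable leaves;
\item $B$ and $D$ are met by the same stable leaves;
\item $A\cap D=B\cap C=\emptyset$.
\end{itemize}
These four half leaves are the \emph{sides}. A lozenge is determined by the two sides at either corner, so a deck transformation that preserves $A$ and $B$ also preserves $\gamma'$, $C$ and $D$ \cite{Fen94}. We use the following result.

\begin{thm}[Fenley \cite{Fen95,Fen98}]\label{thm:chain}
Let $\wt\alpha\ne\wt\beta$ be orbits in $\M$ preserved by the same nontrivial element of $\pi_1(M)$. Then there are orbits $\wt\alpha=\gamma_0,\gamma_1,\dots,\gamma_n=\wt\beta$ such that $\gamma_i$ and $\gamma_{i+1}$ are the corners of a lozenge for each $i<n$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\alpha,\beta$ be periodic orbits, oriented so as to be freely homotopic. Choose $\wt\alpha$, $\wt\beta$ and $g$ as in the proof of Theorem \ref{thm:precise}. We may again assume that $\wt\alpha\neq\wt\beta$.

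The unstable leaf of $\wt\alpha$ separates $\M$ into two components, each containing one stable half leaf of $\wt\alpha$. By (F3), the $g$-invariant orbit $\wt\beta$ lies in one of these components, so $g$ does not exchange them. Hence both stable half leaves of $\wt\alpha$ have stabilizer $\langle g\rangle$, and the stable leaf of $\alpha$ is an annulus with core $\alpha$. The same holds for $\beta$.

Take $\gamma_0,\dots,\gamma_n$ as in Theorem \ref{thm:chain}, and let $F_i$ be the stable leaf of $\gamma_i$. Let $A_i\subset F_i$ and $C_{i+1}\subset F_{i+1}$ be the stable sides of the lozenge with corners $\gamma_i,\gamma_{i+1}$. A deck transformation that preserves $A_i$ preserves $\gamma_i$. It also preserves both unstable half leaves of $\gamma_i$, since $E^{uu}$ is oriented. So it preserves $C_{i+1}$, and by symmetry $\Stab(A_i)=\Stab(C_{i+1})$. Moreover, the two stable half leaves of any orbit have the same stabilizer. By induction, all the $A_i$ and $C_i$ have stabilizer $\langle g\rangle$. In particular each $\gamma_i$ is $g$-invariant, and $F_i\ne F_{i+1}$ by (F3).

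By Proposition \ref{prop:slide}, the cores of $\pi(A_i)$ are isotopic to those of $\pi(C_{i+1})$. By Lemma \ref{lem:cores}, $\alpha$ is isotopic to the cores of $\pi(A_0)$, and $\beta$ to those of $\pi(C_n)$. It remains to compare the cores of $\pi(C_i)$ and $\pi(A_i)$ for $0<i<n$. If $\pi(F_i)$ is an annulus, they are all cores of $\pi(F_i)$. If it is a M\"obius band, the generator of $\Stab(F_i)$ exchanges the two stable half leaves of $\gamma_i$ and commutes with $g$, so $\pi(C_i)$ and $\pi(A_i)$ are the same annulus, with the same oriented cores. In both cases Lemma \ref{lem:cores} applies. Hence $\alpha$ is isotopic to $\beta$.
\end{proof}

\end{document}
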